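\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\dcup}{\mathbin{\dot{\cup}}}
\DeclareMathOperator{\Neg}{Neg}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title{Sharp Stability for Decompositions of Inversion Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A05, 20F55; Secondary 05D40}
\keywords{Inversion sets, Substitution decomposition, Stability, Coxeter groups}

\begin{abstract}
Katth\"an described all ways to write the inversion set of a permutation in $S_n$ as a disjoint union of two inversion sets. We extend this description to approximate decompositions. If a decomposition into any number of inversion sets fails at $m$ pairs, then it can be made exact by changing $O(n\sqrt m)$ pairs, and this is best possible. More generally, the bound $O(\sqrt{mN})$ holds, with an absolute constant, in every finite Coxeter group with $N$ reflections. For permutations we also find the optimal bound when the parts are not assumed to be inversion sets.
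\end{abstract}
\maketitle

\section{Introduction}
Let $T(\pi)$ be the \emph{inversion set} of $\pi\in S_n$, that is, the set of pairs $\{i,j\}$ with $i<j$ and $\pi(i)>\pi(j)$. By a \emph{decomposition} we mean an identity
\begin{equation}\label{eq:dec}
T(\pi)=T(\tau_1)\dcup\cdots\dcup T(\tau_l),
\end{equation}
in which empty summands are allowed. Katth\"an \cite{Kat} determined all decompositions with $l=2$ in terms of the substitution decomposition of $\pi$. We ask whether this structure persists when \eqref{eq:dec} holds only approximately.

For arbitrary $\pi,\tau_1,\dots,\tau_l\in S_n$, call a pair \emph{defective} if \eqref{eq:dec} fails there, meaning that the indicator function of $T(\pi)$ differs at this pair from the sum of those of the $T(\tau_i)$. Two such tuples of permutations \emph{differ} at a pair if some two corresponding inversion sets do.

\begin{problem}\label{prob:A}
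Suppose that $(\pi,\tau_1,\dots,\tau_l)$ has $m$ defective pairs. At how many pairs can it differ from the nearest decomposition?
\end{problem}

We show that the answer is $O(n\sqrt m)$, with a constant independent of $l$. The case $m=0$ of our theorem is the known description by substitution. The bound is attained up to a constant for every $m\le n^2$, already when $l=2$. In particular, a single defective pair can force linearly many changes.

For $l=2$, decompositions correspond to quadratic relations of the inversion model of Sturmfels and Welker \cite{SW}, that is, to parallelograms in the linear ordering polytope. So four vertices of this polytope which satisfy the parallelogram relation in all but $m$ coordinates can be made to satisfy it exactly by changing $O(n\sqrt m)$ coordinates.

The exact theory has been extended to other root systems. Dewji, Dimitrov, McCabe, Roth, Wehlau and Wilson \cite{Dewji}, independently of \cite{Kat}, treated any number of summands in types $A$, $B$ and $C$. Dimitrov, Gigliotti, Ossip, Paquette and Wehlau \cite{Dim} gave a recursive description for all finite Weyl groups; see also \cite{GO,HP}. This suggests a second question.

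\begin{problem}\label{prob:W}
Is there a bound for Problem~\ref{prob:A} which is uniform over all finite Coxeter groups?
\end{problem}

There is one: if a proportion $\delta$ of the positive roots is defective, then it suffices to change a proportion $O(\sqrt\delta)$. Finally, one may drop the hypothesis that the parts are inversion sets. Inversion sets are characterized by a condition on triples, so the question becomes the following.

\begin{problem}\label{prob:T}
How far from a decomposition is an arbitrary partition of $T(\pi)$ whose parts violate this condition on $t$ triples?
\end{problem}

Here the answer is $O(nt^{1/3})$, which is again optimal.

We know of no earlier quantitative answer to these problems. For fixed $l$, the ordered removal lemma of Alon, Ben-Eliezer and Fischer \cite{ABF} shows that $o(n^2)$ defective pairs, or $o(n^3)$ violating triples, can be repaired by $o(n^2)$ changes. It rests on the regularity method, and polynomial bounds fail for most induced ordered patterns \cite{GT}. Gishboliner \cite{Gish} proved a polynomial removal lemma for rainbow triangles in unordered $3$-coloured complete graphs, but the colour classes it produces need not be inversion sets. Repairing a \emph{single} set amounts to making a tournament transitive, for which Fox and Sudakov \cite{FS} obtained the bound $O(\sqrt{nt})$. Thus the exponent in Problem~\ref{prob:T} is different from the one for a single set.

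Two ideas in our proof are borrowed. We arrange the modules containing a fixed point as strong components of a digraph, as in the algorithm of Ehrenfeucht, Gabow, McConnell and Sullivan \cite{EGMS}. We read this structure from a random sample and bound the errors by the double counting behind the sampling lemma of G\"artner and Welzl \cite{GW}.

Section~\ref{sec:prelim} translates decompositions into colourings, reproves the exact description and provides two counting lemmas. Section~\ref{sec:main} answers Problems~\ref{prob:A} and~\ref{prob:W} in Theorems~\ref{thm:A} and~\ref{thm:W}. Section~\ref{sec:further} shows that these bounds are optimal and answers Problem~\ref{prob:T}. A lemma on signed permutations is deferred to the appendix.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
All constants implied by $O(\cdot)$ are absolute. We write $xy$ for the pair $\{x,y\}$ and $Q+x$ for $Q\cup\{x\}$. Let $V$ be a finite linearly ordered set, and let $c$ be a colouring of its pairs by a fixed finite set of colours. A triple $x<y<z$ is \emph{violating} if
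\[ c(xz)\notin\{c(xy),c(yz)\}. \]
As in \cite{Adin}, the colouring is \emph{transitive} if no triple is violating.

A set $T$ of pairs is an inversion set if and only if, for all $x<y<z$, it contains $xz$ whenever it contains both $xy$ and $yz$, and omits $xz$ whenever it omits both \cite{YO}. So $c$ is transitive exactly when all colour classes are inversion sets. Giving colour $i$ to $T(\tau_i)$ and colour $0$ to the complement of $T(\pi)$, we identify decompositions with transitive colourings by $\{0,\dots,l\}$.

Suppose that $V$ is partitioned into intervals. A transitive colouring of the ordered set of these intervals and a transitive colouring of each interval combine to a transitive colouring of $V$. This operation is called \emph{substitution}.

For $Q\subset V$, let $d(Q)$ be the least number of pairs whose recolouring makes $c$ transitive on $Q$. Any transitive colouring of $Q$ extends to $V$, by substituting monochromatic intervals for the points of $Q$. Hence
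\begin{equation}\label{eq:delete}
d(V)\le d(Q)+|V\setminus Q|\,|V|.
\end{equation}

\subsection{Exact decompositions}
A pair $u<v$ \emph{encloses} $x<y$ if $u\le x<y\le v$. It does so \emph{strictly} if $u<x<y<v$. A set of pairs in $Q$ in which none strictly encloses another has at most $2|Q|$ members, since the sums of the ranks of their two ends are distinct.

Given a set $F$ of pairs, cut $V$ between any two consecutive points which are not enclosed by a member of $F$. We call the pieces \emph{$F$-intervals}. In an $F$-interval with at least two points, the members of $F$ which are maximal under enclosure can be listed as $u_1v_1,\dots,u_kv_k$, where
\begin{equation}\label{eq:chain}
u_i<u_{i+1}\le v_i<v_{i+1}
\end{equation}
and $u_1,v_k$ are the ends of the interval.

\begin{lemma}\label{lem:slide}
Let $c$ be transitive on $Q\subset V$. Fix a set $B$ of colours, and call a pair in $Q$ red if its colour is not in $B$. Let $F$ be a set of red pairs, and let $x<y$ be a pair in $Q$ enclosed by no red pair. If $I$ and $J$ are the $F$-intervals of $V$ containing $x$ and $y$ (possibly $I=J$), then $c(xy)=c(\min I,\max J)$.
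\end{lemma}
\begin{proof}
If $x>\min I$, there is $uv\in F$ with $\min I\le u<x\le v$. By hypothesis $v<y$, and neither $xy$ nor $uy$ is red. If $ux$ is red, transitivity gives $c(uy)=c(xy)$. Otherwise $x<v$ and $xv$ is red, so $c(uy)=c(vy)=c(xy)$. No red pair encloses $uy$, so we may repeat this step until the left end is $\min I$. The right end is moved in the same way.
\end{proof}

\begin{lemma}\label{lem:overlap}
Let $c$ be transitive on $V$, and let $F$ be the set of pairs whose colour is not $a$. If $V$ is a single $F$-interval, then all maximal members of $F$ have the same colour.
\end{lemma}
\begin{proof}
Let $uv$ and $u'v'$ be consecutive in \eqref{eq:chain}. By maximality $c(uv')=a$, so transitivity gives $c(uu')=c(vv')=a$. Thus $u'<v$ and $c(uv)=c(u'v)=c(u'v')$.
\end{proof}

The next statement is the ordered form of Gallai's theorem \cite{Gallai}; compare \cite{Dewji,Kat}.

\begin{proposition}\label{prop:exact}
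Let $c$ be transitive on $V$, where $|V|\ge2$. Then $V$ has a partition into at least two intervals such that any two intervals are joined in a single colour, and at most two colours occur between intervals.
\end{proposition}
\begin{proof}
For a set $B$ of colours, let $F_B$ consist of the pairs with colour outside $B$. By Lemma~\ref{lem:slide}, it suffices to find $B$ with $|B|\le2$ for which there are at least two $F_B$-intervals. Put $a=c(\min V,\max V)$. If $B=\{a\}$ fails, the maximal members of $F_{\{a\}}$ have a common colour $b\neq a$. Take $B=\{a,b\}$. Neither these maximal members nor the pair $\{\min V,\max V\}$ is enclosed by a member of $F_B$. Their colours differ, so Lemma~\ref{lem:slide} shows that $V$ is not a single $F_B$-interval.
\end{proof}

Thus every decomposition arises by iterated substitution from pieces with at most two colours, and each piece is given by a permutation. For $l=2$, a piece with colours $0,i$ is a pattern of $\pi$ which goes entirely to $\tau_i$. A piece with colours $1,2$ is a decreasing pattern of $\pi$, split into an arbitrary inversion set and its complement. This is Katth\"an's description.

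\subsection{Two counting lemmas}
The first lemma is, up to the constant, the estimate from \cite{FS} mentioned above.

\begin{lemma}\label{lem:tour}
A tournament with $k$ vertices and $t$ cyclic triangles has a linear order with at most $2\sqrt{kt}$ backward arcs.
\end{lemma}
\begin{proof}
Number the vertices $0,\dots,k-1$ so that their indegrees $d_i$ weakly increase. Then $i-d_i$ is the number of backward arcs leaving $i$ minus the number entering $i$. Since $t=\sum_i\binom i2-\sum_i\binom{d_i}2$ and $\sum_i i=\sum_i d_i$, we get
\[ 2t=\sum_i(i-d_i)(i+d_i)=\sum_{j\to i,\ i<j}(j+d_j-i-d_i)\ge\sum_{j\to i,\ i<j}(j-i). \]
Each difference $j-i$ occurs at most $k$ times. So if there are $b$ backward arcs, the last sum is at least $b^2/(2k)$.
\end{proof}

Given a family $E$ of pairs and triples, call a set \emph{clean} if it contains no member of $E$.

\begin{lemma}\label{lem:sample}
Let $1\le\lambda\le n$ and $|U|\le n$. Let $E$ consist of at most $\lambda^2$ pairs and at most $\lambda^3$ triples in $U$. For each $Q\subset U$, let $\beta(Q)$ be a set of at most $4|Q|$ pairs in $Q$. Then there are sets $R\subset U'\subset U$ such that
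\begin{enumerate}
\item $|U\setminus U'|\le8\lambda$, and $R+x$ is clean for all $x\in U'$;
\item all but at most $44\lambda n$ pairs $xy$ in $U'$ are \emph{regular}, meaning that $R+x+y$ is clean and $xy\notin\beta(R+x+y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put each point into $R$ independently with probability $\theta=1/(2\lambda)$. Then $R$ fails to be clean with probability at most $3/8$. Obtain $U'$ by removing every $x$ for which $x\in e\subset R+x$ for some $e\in E$. The expected number of removed points is at most $2\theta\lambda^2+3\theta^2\lambda^3\le2\lambda$.

The expected number of pairs with $xy\subset e\subset R+x+y$ for some $e\in E$ is at most $\lambda^2+3\theta\lambda^3\le3\lambda n$. The event $xy\in\beta(R+x+y)$ depends only on $R\setminus\{x,y\}$, so
\[ \sum_{xy}\Pr\bigl(xy\in\beta(R+x+y)\bigr)=\theta^{-2}\,\mathbb E|\beta(R)|\le 4n/\theta=8\lambda n. \]
By Markov's inequality, with probability at least $1-\frac38-\frac14-\frac14$ the set $R$ is clean, at most $8\lambda$ points are removed, and at most $44\lambda n$ pairs are of the two kinds just counted. Such an $R$ has the required properties.
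\end{proof}

\section{Main results}\label{sec:main}
We begin with the answer to Problem~\ref{prob:A}.

\begin{theorem}\label{thm:A}
Suppose that $\pi,\tau_1,\dots,\tau_l\in S_n$ have $m$ defective pairs. Then there is a decomposition $T(\pi')=T(\tau_1')\dcup\cdots\dcup T(\tau_l')$, obtained by iterated substitution from pieces with at most two colours, which differs from the given tuple at $O(n\sqrt m)$ pairs.
\end{theorem}

We deduce it from a statement on colourings. A \emph{cover} of $c$ is a family $E$ of pairs and triples such that every violating triple contains a member of $E$. Thus $c$ is transitive on every clean set.

\begin{theorem}\label{thm:cover}
If $c$ has a cover with $m_2$ pairs and $m_3$ triples, then
\[ d(V)=O\bigl(|V|\,(m_2^{1/2}+m_3^{1/3})\bigr). \]
\end{theorem}

For the proof we arrange $V$ in layers around a central point, cut the layers into blocks, and use induction on the blocks.

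\subsection{Layers}
\begin{definition}
Let $1\le\lambda\le n$ and $|V|\le n$. A \emph{pointed colouring} with parameters $(n,\lambda)$ consists of a colouring $c$, a point $p\in V$, and a cover $E$ with at most $\lambda^2$ pairs and at most $\lambda^3$ triples, none of which contains $p$. We put $U=V\setminus\{p\}$ and $\chi(x)=c(px)$.

A \emph{layering} is an ordered partition $L_1,\dots,L_r$ of $U$ such that each set $\{p\}\cup L_1\cup\dots\cup L_j$ is an interval and $\chi$ takes at most two values on each layer $L_j$. An \emph{error} is a pair with $x\in L_i$, $y\in L_j$, $i<j$ and $c(xy)\ne\chi(y)$.
\end{definition}

Adding $p$ to a clean set keeps it clean. Deleting points of $U$, together with the members of $E$ containing them, leaves a pointed colouring with the same parameters.

\begin{lemma}\label{lem:layers}
After deleting $O(\lambda)$ points of $U$, a pointed colouring has a layering with $O(\lambda n)$ errors.
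\end{lemma}
\begin{proof}
Write $u\sqsubset v$ if $u$ lies strictly between $p$ and $v$. An \emph{arrow} is an ordered pair $(u,v)$ of distinct points of $U$ with $v\not\sqsubset u$ and $c(uv)\ne\chi(v)$. An arrow $(u',v')$ \emph{dominates} $(u,v)$ if $u'\sqsubset u$ and $v\sqsubset v'$. Let $\beta(Q)$ consist of the pairs underlying those arrows in $Q$ which no arrow in $Q$ dominates.

Rank the points of $Q$ on each side of $p$ outwards from $p$. An undominated arrow is determined by the sides of its two ends and the sum of their ranks. Hence $|\beta(Q)|\le4|Q|$. Apply Lemma~\ref{lem:sample} and delete $U\setminus U'$.

Let $D$ be the digraph on $U'$ with an \emph{inward arc} $v\to u$ whenever $u\sqsubset v$, and an arc $u\to v$ for each arrow $(u,v)$ in $R$. List its strong components as $L_1,\dots,L_r$, so that no arc goes from $L_i$ to $L_j$ with $i<j$. Because of the inward arcs, each $\{p\}\cup L_1\cup\dots\cup L_j$ is an interval.

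If $x\in L_i$ and $y\in L_j$ form an error, then $(x,y)$ is an arrow. If $xy$ were regular, some arrow $(u,v)$ in $R+x+y$ would dominate it. Since $y\not\sqsubset x$, neither $u$ nor $v$ is $x$ or $y$. Then $x\to u\to v\to y$ would be a path in $D$, contrary to $i<j$. So every error is irregular, and there are $O(\lambda n)$ errors.

It remains to bound the number of values of $\chi$ on a component $L$ with $|L|\ge2$. Put $S=L\cap R$. Every cycle uses an arrow, so $|S|\ge2$. An inner vertex of a path which is not in $R$ lies between two inward arcs and can be skipped. Therefore $S$, and $S+x$ for each $x\in L$, induce strongly connected subgraphs.

Apply Proposition~\ref{prop:exact} to the clean set $S+x+p$. No arc within $S+x$ leaves the part containing $p$, so this part is $\{p\}$. Thus $\chi$ takes at most two values on $S+x$. This finishes the proof unless $\chi$ has a constant value $a$ on $S$.

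In that case, pairs in $S$ with ends on opposite sides of $p$ have colour $a$ and carry no arc. So $S$ lies on one side, say the right. Its arrows are the pairs $u<v$ with $c(uv)\ne a$. By strong connectivity and Lemma~\ref{lem:overlap}, the maximal ones have a common colour $b$. A point $x\in L\setminus S$ has inward arcs from $S$ and to $S$, so $u<x<v$ for one of these maximal pairs. Suppose that $\chi(x)\ne a$. The triple $p,u,x$ gives $c(ux)=\chi(x)$, and $p,x,v$ gives $c(xv)=a$. Now $u,x,v$ gives $\chi(x)=b$. Hence $\chi(L)\subset\{a,b\}$.
\end{proof}

\subsection{Blocks}
For later use we keep track of a symmetry. Call a pointed colouring \emph{symmetric} if $V=-V\subset\mathbb Z$, $p=0$, $c$ is invariant under negation, and $E$ consists of the four pairs $\{\pm x,\pm y\}$ for each $xy$ in some set of pairs of positive points.

\begin{lemma}\label{lem:blocks}
Suppose that a pointed colouring has a layering with $e$ errors. Then there are disjoint sets $I_1,\dots,I_s\subset U$, each on one side of $p$, such that $c$ can be made transitive by recolouring at most
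\[ e+\sum_j d(I_j)+O(\lambda n) \]
pairs. If the pointed colouring is symmetric and each layer is invariant under negation, then the new colouring can be chosen invariant under negation.
\end{lemma}
\begin{proof}
Put $B_L=\chi(L)$ for each layer $L$. Call a pair \emph{red} if it lies in one layer $L$, on one side of $p$, and has colour outside $B_L$. If $Q\subset L$ is clean, then every pair in $Q+p$ with colour outside $B_L$ is red, because $c(xy)\in\{\chi(x),\chi(y)\}$ for $x<p<y$.

\emph{Step 1: the blocks.}
Let $\beta(Q)$ consist of the pairs in $Q$ which are enclosed by a red pair in $Q$, but strictly enclosed by none. No member of $\beta(Q)$ strictly encloses another, so $|\beta(Q)|\le2|Q|$. Apply Lemma~\ref{lem:sample} and delete $U\setminus U'$. We also regard all pairs containing $p$ as regular.

Let $F$ be the set of red pairs in $R$, and call the $F$-intervals of $U'+p$ \emph{blocks}. One block is $\{p\}$. Each of the others lies in one layer and on one side of $p$; these are $I_1,\dots,I_s$.

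Let $I<J$ be blocks in $L+p$, and let $xy$ be regular with $x\in I$ and $y\in J$. A red pair in $R+x+y$ strictly enclosing $xy$ would belong to $F$, which is impossible since $I\neq J$. By regularity, no red pair in $R+x+y$ encloses $xy$. Lemma~\ref{lem:slide}, applied to $(R\cap L)+x+y$ and the members of $F$ in $L$, gives
\begin{equation}\label{eq:const}
c(xy)=c(\min I,\max J)\in B_L.
\end{equation}
In particular, $\chi$ is constant on each $I_j$.

\emph{Step 2: a transitive colouring of each layer.}
Write $B_L=\{a,b\}$, possibly with $a=b$. Define a tournament on $L+p$ as follows: for $x<y$, put $y\to x$ if $c(xy)=a$, and $x\to y$ otherwise. Its cyclic triangles are violating triples. List the in-neighbours of $p$, then $p$, then its out-neighbours, ordering each of the two groups by Lemma~\ref{lem:tour}.

A backward arc between the groups forms a cyclic triangle with $p$, so it is a pair of $E$. The groups from all layers are disjoint, and $V$ has at most $\lambda^2n+\lambda^3\le2\lambda^2n$ violating triples. By the Cauchy--Schwarz inequality, the total number of backward arcs is at most
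\[ \lambda^2+2\sqrt{n\cdot2\lambda^2n}=O(\lambda n). \]
Let $c_L$ give colour $a$ to the pairs in $L+p$ reversed by the new order, and $b$ to the others. This colouring is transitive. It agrees with $c$ on every forward arc whose colour lies in $B_L$.

\emph{Step 3: substitution.}
Call a pair in $L+p$ \emph{faulty} if it is irregular or a backward arc. There are $O(\lambda n)$ faulty pairs in total, and none contains $p$. Choose a point $r_I$ in each block $I$, uniformly and independently. Recolour all pairs between blocks $I,J\subset L+p$ by $c_L(r_Ir_J)$. By \eqref{eq:const}, such a pair $xy$ keeps its colour unless $xy$ or $r_Ir_J$ is faulty. The expected number of changes is therefore at most twice the number of faulty pairs. Fix a choice with $O(\lambda n)$ changes.

Next, make each $I_j$ transitive with $d(I_j)$ changes. Each $L+p$ is now transitively coloured, and $\chi$ is unchanged. For $j=2,\dots,r$, substitute the colouring of $\{p\}\cup L_1\cup\dots\cup L_{j-1}$ for $p$ in $L_j+p$. A pair with $x\in L_i$, $y\in L_j$ and $i<j$ receives the colour $\chi(y)$, so this makes at most $e$ changes. Restoring the deleted points as in \eqref{eq:delete} costs $O(\lambda n)$.

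\emph{The symmetric case.}
In Step 1, apply Lemma~\ref{lem:sample} to the positive points only, and add to $R$ and $U'$ their negatives. Call a pair $xy$ of nonzero points regular if $|x|\ne|y|$ and $\{|x|,|y|\}$ is regular. There are still $O(\lambda n)$ irregular pairs. For regular pairs, $R+x+y$ is clean by the form of $E$. Since red pairs lie on one side of $0$, the proof of \eqref{eq:const} is unchanged.

In Step 2, negation reverses all arcs. We order one group and use the mirror order on the other, which makes $c_L$ invariant. In Step 3 we take $r_{-I}=-r_I$. This affects the estimate only for pairs between $-I$ and $I$. By transitivity of $c_L$ they receive the colour $\chi(r_I)$, which all regular pairs between $-I$ and $I$ already have. Finally, we repair the blocks and restore the deleted points symmetrically.
\end{proof}

\subsection{Stability for permutations}
\begin{proof}[Proof of Theorem~\ref{thm:cover}]
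Put $n=|V|$ and $\mu=m_2^{1/2}+m_3^{1/3}$. We prove $d(V)\le C\mu n$ by induction on $n$, for a large absolute constant $C\ge27$. This is trivial if $\mu=0$ or $\mu>n/27$, so assume $1\le\mu\le n/27$.

At least $n/3$ points have at most $2n/3$ points on either side. On average they lie in at most $6m_2/n$ pairs and $9m_3/n$ triples of the cover. So one of them, say $p$, lies in at most $18m_2/n\le\mu$ pairs and $27m_3/n\le\mu^2$ triples. Delete the other ends of these pairs, and replace each remaining triple $\{p,x,y\}$ of the cover by $xy$. This gives a pointed colouring with parameters $(n,2\mu)$. By Lemmas~\ref{lem:layers} and~\ref{lem:blocks} and by \eqref{eq:delete},
\[ d(V)\le C_0\mu n+\sum_j d(I_j), \]
where $C_0$ is absolute and the $I_j$ are disjoint sets of size at most $2n/3$.

The members of the original cover inside $I_j$ form a cover there. For $k=2,3$, let $m_{k,j}$ be the number of those of size $k$. H\"older's inequality gives
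\[ \sum_j|I_j|\,m_{k,j}^{1/k}\le\Bigl(\sum_j|I_j|^{k/(k-1)}\Bigr)^{(k-1)/k}m_k^{1/k}\le(2/3)^{1/k}\,n\,m_k^{1/k}. \]
By induction $d(V)\le\bigl(C_0+(2/3)^{1/3}C\bigr)\mu n$, which is at most $C\mu n$ for large $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\tau_0$ be the permutation whose inversion set is the complement of $T(\pi)$. A non-defective pair lies in $T(\tau_i)$ for exactly one $i\in\{0,\dots,l\}$; give it this colour. Colour the defective pairs arbitrarily. If $x<y<z$ and $xz\in T(\tau_i)$, then $xy$ or $yz$ lies in $T(\tau_i)$. So the defective pairs form a cover. Theorem~\ref{thm:cover} yields a decomposition differing from the given tuple at $m+O(n\sqrt m)=O(n\sqrt m)$ pairs. It has the stated form by Proposition~\ref{prop:exact}.
\end{proof}

\subsection{Finite Coxeter groups}
For an element $w$ of a finite Coxeter group, let $T(w)$ be the set of positive roots which $w$ makes negative. Decompositions and defective roots are defined as for permutations.

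\begin{theorem}\label{thm:W}
Let $W$ be a finite Coxeter group with $N$ positive roots. If $\pi,\tau_1,\dots,\tau_l\in W$ have $m$ defective roots, then some decomposition differs from this tuple at $O(\sqrt{mN})$ roots. The constant depends neither on $W$ nor on $l$.
\end{theorem}

As before, we replace $\pi$ by the element $\tau_0$ with the complementary inversion set. The task is then to turn $T(\tau_0),\dots,T(\tau_l)$ into a partition of the positive roots.

We first prepare the types $B_n$ and $D_n$, assuming $m\ge1$. Here the $\tau_a$ are signed permutations. For $0<x<y$, the root $e_y\pm e_x$ is an inversion of $\tau_a$ if and only if $\tau_a(y)\pm\tau_a(x)<0$. Call $xy$ \emph{sound} if neither of these two roots is defective, and then let $c^\pm(xy)$ be the index $a$ with $e_y\pm e_x\in T(\tau_a)$. At most $m$ pairs are unsound. Put
\[ \Neg(x)=\{a:\tau_a(x)<0\},\qquad P(xy)=\{a:|\tau_a(y)|<|\tau_a(x)|\}. \]
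If $a\notin P(xy)$, then $\tau_a$ inverts both roots when $a\in\Neg(y)$, and neither otherwise. If $a\in P(xy)$, it inverts only $e_y+e_x$ when $a\in\Neg(x)$, and only $e_y-e_x$ otherwise. So a sound pair $x<y$ is of one of two kinds:
\begin{description}
\item[Passive] $P(xy)=\emptyset$, $c^+=c^-$ and $\Neg(y)=\{c^+\}$.
\item[Active] $c^+\ne c^-$, $P(xy)=\{c^+,c^-\}\supset\Neg(y)$ and $P(xy)\cap\Neg(x)=\{c^+\}$.
\end{description}
The following lemma supplies suitable colours for the short roots $e_x$, also in type $D$. It is proved in the appendix.

\begin{lemma}\label{lem:short}
After deleting $O(\sqrt m)$ points of $\{1,\dots,n\}$, one can choose $\chi(x)\in\Neg(x)$ for each remaining $x$ so that $\chi(x)=c^+(xy)$ for every remaining active pair $x<y$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:W}]
By the Cauchy--Schwarz inequality we may assume that $W$ is irreducible. We may also assume $m\ge1$. For the exceptional groups $N\le120$, so any decomposition will do. Type $A$ is Theorem~\ref{thm:A}.

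In a dihedral group, the inversion sets are the initial and final segments of the positive roots in their angular order. If one $T(\tau_a)$ contains all others, replace it by the set of all positive roots. Otherwise keep the longest initial segment, and replace the longest final segment by the complement of the former. In both cases make all other sets empty. Only defective roots are affected.

Now let $W$ be of type $B_n$ or $D_n$, and apply Lemma~\ref{lem:short}. Let $V$ consist of $0$, the remaining points and their negatives. Define a colouring invariant under negation by
\[ c(0,x)=c(-x,x)=\chi(x),\qquad c(x,y)=c^-(xy),\qquad c(-x,y)=c^+(xy) \]
for $x>0$ and sound pairs $x<y$. Extend it arbitrarily, keeping the invariance.

We claim that the pairs $\{\pm x,\pm y\}$ with $xy$ unsound form a cover. Consider first a triple with three distinct nonzero absolute values which are pairwise sound. In it, the colour of $u<v$ is the unique $a$ with $\tau_a(u)>\tau_a(v)$, so the triple is not violating. The triples $\{-x,0,x\}$ are monochromatic. It remains to consider $\{0,\pm x,\pm y\}$ for a sound pair $x<y$. If the pair is passive, the colouring arises by substituting $\{-x,0,x\}$ into a monochromatic triple. If it is active, only $c^+$ and $c^-$ occur. The class of $c^+$ is then the inversion set of the odd map with $x\mapsto-2$ and $y\mapsto-1$ if $\chi(y)=c^+$, or $y\mapsto1$ if $\chi(y)=c^-$. This proves the claim. We thus have a symmetric pointed colouring with parameters $(2n+1,2\sqrt m)$.

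Next we construct an invariant layering. Apply Lemma~\ref{lem:sample} to the positive points, where $\beta(Q)$ consists of the active pairs in $Q$ strictly enclosed by no active pair in $Q$. Delete the discarded points and their negatives. Let $F$ be the set of active pairs in $R$, let $J_1<\dots<J_r$ be the $F$-intervals of $U'$, and put $L_j=J_j\cup-J_j$. A regular pair $x<y$ with ends in different intervals is passive, so all four pairs $\{\pm x,\pm y\}$ have colour $\chi(y)$. Hence there are $O(n\sqrt m)$ errors.

To see that $\chi$ takes at most two values on $J_j$, note that for an active pair the two-element set $P(xy)$ contains $\chi(x)$ and $\chi(y)$. Moreover,
\begin{equation}\label{eq:P}
P(xz)\cap P(zy)\subset P(xy)\subset P(xz)\cup P(zy)\qquad(x<z<y).
\end{equation}
Let $uv$ and $u'v'$ be consecutive maximal members of $F$ in $J_j$, as in \eqref{eq:chain}. Then $P(uv')=\emptyset$. It follows that $P(uu')=\emptyset$, since otherwise $\chi(u')$ would lie in $P(uu')\cap P(u'v')$. Likewise $P(vv')=\emptyset$. So $u'<v$, and both $P(uv)$ and $P(u'v')$ are contained in $P(u'v)$. Thus $P$ has the same value $B$ on all maximal members in $J_j$.

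Let $uv$ be one of them and let $u<z<v$. The pairs $uz$ and $zv$ are sound. If both are active, then $\chi(z)\in B$ by the first inclusion in \eqref{eq:P}. Otherwise the second inclusion shows that $B$ equals $P(uz)$ or $P(zv)$, and again $\chi(z)\in B$. So we have a layering.

Apply the symmetric case of Lemma~\ref{lem:blocks}. By Theorem~\ref{thm:cover}, $d(I_j)=O(|I_j|\sqrt m)$ for each block. After restoring all deleted points symmetrically, we obtain an invariant transitive colouring of $\{-n,\dots,n\}$ which agrees with $c$ on all but $O(n\sqrt m)$ pairs. Its colour classes are the inversion sets of signed permutations $\tau_a'$, and the sets $T(\tau'_a)$ partition the positive roots of $B_n$. Even if all $n$ short roots have changed, the number of changed roots is $O(n\sqrt m)$.

In type $D$, we finally exchange the values $1$ and $-1$ in those $\tau_a'$ which have an odd number of sign changes. This affects no inversion $e_y\pm e_x$.
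\end{proof}

\section{Further results}\label{sec:further}
We first show that Theorems~\ref{thm:A} and~\ref{thm:W} are optimal.

\begin{proposition}\label{prop:sharp}
For each integer $1\le k\le n/5$ there are $\pi,\tau_1,\tau_2\in S_n$ with $k^2$ defective pairs which differ from every decomposition at no fewer than $k\lfloor n/5\rfloor$ pairs. The same holds in types $B_n$ and $D_n$.
\end{proposition}
\begin{proof}
Start with
\begin{gather*}
T(41352)=\{12,13,15,35,45\},\\
T(31245)=\{12,13\},\qquad T(12453)=\{35,45\}.
\end{gather*}
Only the pair $15$ is defective. In all three permutations, replace the positions $1$ and $5$ by increasing intervals of size $k$, and the others by increasing intervals of size at least $\lfloor n/5\rfloor$. This gives $k^2$ defective pairs.

Fix any decomposition, and choose a random point in each of the five intervals. Suppose that none of the six pairs joining the points from intervals $1,5$ to those from $2,3,4$ has changed. By transitivity, the colour of the outer pair then lies in each of $\{0,1\}$, $\{1,2\}$ and $\{0,2\}$, which is impossible. So one of the six has changed. A given pair occurs among the six with probability at most $1/(k\lfloor n/5\rfloor)$, and the bound follows.

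In types $B_n$ and $D_n$ we use the same elements of the standard parabolic subgroup $S_n$. Every decomposition restricts to a decomposition on the roots of this subgroup.
\end{proof}

Our last result answers Problem~\ref{prob:T}. We view a partition of $T(\pi)$ as a colouring, with colour $0$ on the non-inversions.

\begin{theorem}\label{thm:T}
Let $T(\pi)=T_1\dcup\cdots\dcup T_l$ be an arbitrary partition with $t$ violating triples, where $\pi\in S_n$. Then some decomposition differs from it at $O(nt^{1/3})$ pairs. Conversely, for each integer $1\le k\le n/6$ there is such a partition with $l=2$ and $t=k^3$ which requires at least $k\lfloor n/6\rfloor$ changes.
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thm:cover} for the cover consisting of all violating triples. For the lower bound, partition $T(541362)$ into
\[ T_1=\{12,13,14,16,46,56\}=T(512463),\qquad T_2=\{23,24,26\}. \]
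The classes of colours $0$ and $1$ are inversion sets, so the outer pair of a violating triple lies in $T_2$. Hence $256$ is the only violating triple. Replace $2,5,6$ by intervals of size $k$, and $1,3,4$ by intervals of size at least $\lfloor n/6\rfloor$, with colour $0$ inside each interval. Then $t=k^3$.

Let $c'$ be a transitive colouring. Choose a random point in each interval, and denote these points again by $1,\dots,6$. Suppose that no pair between $\{1,3,4\}$ and $\{2,5,6\}$ has changed. The triple $125$ forces $c'(25)=0$, the triple $156$ forces $c'(56)=1$, and the triples $236$ and $246$ force $c'(26)=2$. Then $256$ is still violating, a contradiction. The bound follows as in Proposition~\ref{prop:sharp}.
\end{proof}

\section{Appendix: Colouring the short roots}
\begin{proof}[Proof of Lemma~\ref{lem:short}]
A set containing no sound pair has $O(\sqrt m)$ points. By the description of sound pairs, this applies to the points with $\Neg(x)=\emptyset$, and to those with $|\Neg(x)|\ge3$. Delete both sets. If $|\Neg(x)|=1$, the only choice of $\chi(x)$ has the required property. It remains to treat $X=\{x:|\Neg(x)|=2\}$. A sound pair $x<y$ with $y\in X$ is active and satisfies
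\begin{equation}\label{eq:X}
P(xy)=\Neg(y),\qquad|\Neg(x)\cap\Neg(y)|=1.
\end{equation}

Put $h=\lceil\sqrt m\rceil$. If $|X|\le4h$, delete $X$. Otherwise choose $q$ at random among the first $2h$ points of $X$, and $q'$ among the last $2h$. The pair $qq'$ is unsound with probability at most $1/4$, and the expected number of unsound pairs containing $q$ or $q'$ is at most $h$. So we can fix a sound pair $qq'$ for which this number is at most $2h$. Delete the first and the last $2h$ points of $X$, and all points forming an unsound pair with $q$ or $q'$.

Write $\Neg(q)\cap\Neg(q')=\{a\}$ and $\Neg(q')=\{a,b'\}$. By \eqref{eq:X}, for each remaining $x\in X$ either $a\in\Neg(x)$, or $\Neg(x)$ is the symmetric difference of $\Neg(q)$ and $\Neg(q')$. Again by \eqref{eq:X}, no two points of the second kind form a sound pair, so we may delete them. Put $\chi(x)=a$ on the rest of $X$.

Suppose that a remaining active pair $x<y$ has $x\in X$ and $b:=c^+(xy)\ne a$. Then $\Neg(x)=\{a,b\}$, $b\in P(xy)$ and $a\notin P(xy)$. Since $q<x<q'$, equation \eqref{eq:X} gives
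\[ P(qx)=\{a,b\},\qquad P(xq')=P(qq')=\{a,b'\},\qquad b\ne b',\qquad b,b'\notin\Neg(q). \]
Abbreviate $|\tau_i(z)|$ to $|z|_i$. From $|y|_b<|x|_b<|q|_b$ we get $b\in P(qy)$. So $qy$ is active, and $P(qy)$ has only one element outside $\Neg(q)$. Hence $b'\notin P(qy)$. We now have
\begin{equation}\label{eq:three}
|y|_a>|x|_a>|q'|_a,\qquad |y|_{b'}>|q|_{b'}>|q'|_{b'},\qquad |y|_b<|x|_b<|q'|_b.
\end{equation}
Moreover, $\Neg(y)\subset P(xy)\cap P(qy)$ contains neither $a$ nor $b'$. So $y>q'$ by \eqref{eq:X}. By \eqref{eq:three}, the set $P(q'y)$ is nonempty and disjoint from $\Neg(q')$. This is impossible for the sound pair $q'y$.
\end{proof}

\end{document}
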